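\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\EE}{\mathcal{E}}

\begin{document}

\title{Concavity and the growth of the entropy of graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every graphon $W$, the entropy of the random graph $G(n,W)$ divided by $n$ is a concave function of $n$. Up to asymptotic equivalence there is no other restriction on subquadratic growth: a function $f$ is asymptotic to the entropy function of a random-free graphon if and only if $f(n)/n$ is asymptotic to a sublinear concave function. For every random-free hereditary property we determine the largest entropy of its limits up to an error of $O(n\log\log n)$. In particular, the $O(n\log n)$ bound of Hatami and Norine holds in the sharp form $dn\log n$, where $d$ is a VC-dimension. We also characterize the graphons of linear entropy.
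\end{abstract}

\maketitle

\section{Introduction}

A graphon $W$ gives rise to a random graph $G(n,W)$ for each $n$, and the entropy of this graph measures how many bits are needed to describe a sample of size $n$. When $W$ is not random-free, the entropy is quadratic in $n$ and its leading coefficient is known. Hatami and Norine~\cite{HN} showed that the random-free case is much richer: the entropy can exceed any prescribed subquadratic function, although it is $O(n\log n)$ for limits of a random-free hereditary property. In this article we determine exactly which growth rates occur, and we find the optimal form of the $O(n\log n)$ bound.

\subsection{Preliminaries}
We write $\NN=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. Logarithms are to base $2$, Lebesgue measure is denoted by $\lambda$, and $f\sim g$ means $f(n)/g(n)\to1$. A function $\varphi:\NN\to[0,\infty)$ is \emph{concave} if $\varphi(n-1)+\varphi(n+1)\le2\varphi(n)$ for all $n\ge2$. Being nonnegative, such a function is nondecreasing. Shannon entropy and mutual information are denoted by $\Ent$ and $I$.

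A \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$. When convenient we replace $[0,1]$ by another atomless standard probability space. To sample $G(n,W)$, choose independent uniform points $x_1,\dots,x_n$, and join $i,j\in[n]$ with probability $W(x_i,x_j)$, independently for different pairs. For a graph $H$ on $[n]$, put $p(H;W):=\Pr[G(n,W)=H]$. A sequence of graphs with orders tending to infinity \emph{converges} to $W$ if the induced density of every $H$ in these graphs tends to $p(H;W)$. The graphs $G(n,W)$ converge to $W$ almost surely~\cite{LS06}.

The \emph{entropy function} of $W$ is
$$\EE_n=\EE_n(W):=\Ent(G(n,W)).$$
By a theorem of Aldous~\cite{Aldous} and Janson~\cite[Theorem D.5]{Janson},
\begin{equation}\label{eq:AJ}
\lim_{n\to\infty}\EE_n\Big/\binom n2=\int_0^1\!\!\int_0^1h(W(x,y))\,dx\,dy,
\end{equation}
where $h$ is the binary entropy function. Thus $\EE_n=o(n^2)$ precisely when $W$ is \emph{random-free}, that is, $\{0,1\}$-valued almost everywhere. After a change on a null set, we assume that such a graphon is $\{0,1\}$-valued everywhere.

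A graph property $\QQ$ is \emph{hereditary} if it is closed under taking induced subgraphs. We always assume that $\QQ$ contains arbitrarily large graphs, and we write $\overline\QQ$ for the set of graphons that are limits of graphs in $\QQ$. The property is \emph{random-free} if all members of $\overline\QQ$ are. If $\QQ$ is hereditary and $W\in\overline\QQ$, then every $H$ with $p(H;W)>0$ belongs to $\QQ$.

\subsection{Growth rates and graph properties}
The first theorem of~\cite{HN} states that for every positive function $\alpha(n)\to0$ there is a random-free graphon with $\EE_n=\Omega(\alpha(n)n^2)$. Ackerman, Freer and Patel~\cite{AFP} extended this to hypergraphs, and asked which functions are entropy functions of exchangeable random structures. We answer this question for graphons, up to asymptotic equivalence. The main step is the following inequality, which holds for all graphons and has no error term.

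\begin{theorem}\label{t:concave}
For every graphon $W$, the function $n\mapsto\EE_n(W)/n$ is concave. That is, for all $n\ge3$,
$$\frac{\EE_{n-2}}{n-2}+\frac{\EE_n}{n}\le\frac{2\,\EE_{n-1}}{n-1}.$$
\end{theorem}

Asymptotically, nothing more can be said about random-free graphons.

\begin{theorem}\label{t:rates}
For a function $f:\NN\to(0,\infty)$ the following are equivalent.
\begin{itemize}
\item[(i)] There is a random-free graphon $W$ with $\EE_n(W)\sim f(n)$.
\item[(ii)] There is a concave $\varphi:\NN\to[0,\infty)$ with $\varphi(n)=o(n)$ and $f(n)\sim n\varphi(n)$.
\end{itemize}
\end{theorem}

Applying this to the least concave majorant of $n\alpha(n)$ recovers the theorem of Hatami and Norine. By~\eqref{eq:AJ}, the graphons that are not random-free contribute exactly the rates $cn^2$ with $0<c\le1/2$.

The second theorem of~\cite{HN} states that $\EE_n(W)=O(n\log n)$ whenever $W\in\overline\QQ$ for a random-free hereditary property $\QQ$. To give its optimal form, we discard the graphs of $\QQ$ that are invisible in the limit. Mark each vertex of a graph $H$ as either ``clique'' or ``independent set''. A \emph{blow-up} of the marked graph replaces each vertex by a finite set of the indicated kind, and joins two of these sets completely or not at all, as $H$ prescribes. The \emph{core} $\QQ^*\subseteq\QQ$ consists of the graphs that have a marking all of whose blow-ups lie in $\QQ$. It is nonempty by Ramsey's theorem. For $m\ge0$ define
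$$\tau(m)=\tau_\QQ(m):=\max\big|\{N_H(v)\cap S: v\in V(H)\setminus S\}\big|,$$
where the maximum is over $H\in\QQ^*$ and $S\subseteq V(H)$ with $|S|\le m$. The \emph{VC-dimension} of the core is the supremum of all $m$ with $\tau(m)=2^m$.

\begin{theorem}\label{t:property}
Let $\QQ$ be a random-free hereditary property. Then its core has finite VC-dimension $d$, and
\begin{equation}\label{eq:property}
n\log\tau(n)-O(n\log\log n)\le\sup_{W\in\overline\QQ}\EE_n(W)\le n\log\tau(n-1)\le dn\log n.
\end{equation}
Moreover, for every $d\ge1$ there are such a property $\QQ$ and a single graphon $W\in\overline\QQ$ with $\EE_n(W)=dn\log n-O(n)$.
\end{theorem}

The graphon that gives the lower bound in~\eqref{eq:property} depends on $n$. For a fixed graphon, the coefficient of $n\log n$ is the information dimension of the \emph{neighborhood distance} of Lov\'asz and Szegedy~\cite{LS10},
$$r(x,z):=\int_0^1|W(x,y)-W(z,y)|\,dy.$$
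Let $B(x,\epsilon):=\{z:r(x,z)\le\epsilon\}$ and $\beta(\epsilon):=-\int_0^1\log\lambda(B(x,\epsilon))\,dx$.

\begin{theorem}\label{t:dimension}
Let $\QQ$ be a random-free hereditary property and let $W\in\overline\QQ$. Then
$$\limsup_{n\to\infty}\frac{\EE_n(W)}{n\log n}=\limsup_{\epsilon\to0}\frac{\beta(\epsilon)}{\log(1/\epsilon)},$$
and the same identity holds with $\liminf$ on both sides.
\end{theorem}

The closest earlier result that we know of is due to Vippathalla, Coon and Badiu~\cite{VCB}. They proved that the random geometric graph of fixed radius at most $1/4$ on the $d$-dimensional torus has entropy $(d+o(1))n\log n$, and they also settled the case of an interval. Their upper bounds count sign patterns of polynomials, and so rely on the algebraic nature of these models.

\begin{remark}
Forgetting the labels of $G(n,W)$ lowers the entropy by at most $\log n!$. Hence Theorem~\ref{t:rates} also holds for unlabeled graphs when $f(n)/(n\log n)\to\infty$.
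\end{remark}

\section{Proof of Theorem~\ref{t:concave}}

We start from a well-known form of Han's inequality~\cite{Han}. Let $Z=(Z_1,\dots,Z_n)$ have independent coordinates, write $Z_{-v}=(Z_u)_{u\ne v}$ and $Z_{<v}=(Z_u)_{u<v}$, and let $Y$ take finitely many values. By independence,
$$I(Y;Z_v\mid Z_{<v})=I(Y,Z_{<v};Z_v)\le I(Y,Z_{-v};Z_v)=I(Y;Z_v\mid Z_{-v}),$$
so the chain rule gives
\begin{equation}\label{eq:Han}
I(Y;Z)\le\sum_{v=1}^nI(Y;Z_v\mid Z_{-v}).
\end{equation}
Below, $G-v$ is the labeled graph obtained from $G$ by deleting the vertex $v$.

\begin{lemma}\label{l:Han}
Let $G$ have the distribution of $G(n,W)$, and let $Y$ be any finitely valued random variable on the same probability space. Then
$$I(Y;G)\le\sum_{v=1}^nI(Y;G\mid G-v).$$
\end{lemma}

\begin{proof}
Let $Z_v$ consist of the point $x_v$ and the independent coins used to decide the pairs $vu$ with $u>v$. Then $G$ is a function of $Z$, and $G-v$ is a function of $Z_{-v}$. The statement involves only the joint distribution of $Y$ and $G$, so we may take $Y$ to be conditionally independent of $Z$ given $G$. Then $I(Y;Z)=I(Y;G)$ and $I(Y;Z_{-v})\ge I(Y;G-v)$. Therefore
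$$I(Y;Z_v\mid Z_{-v})=I(Y;Z)-I(Y;Z_{-v})\le I(Y;G\mid G-v),$$
and~\eqref{eq:Han} completes the proof.
\end{proof}

Taking $Y=G$ shows only that $\EE_n/n$ is nondecreasing. To obtain concavity we apply the lemma to two graphs, one of which is obtained from the other by resampling every vertex in turn. The use of conditionally independent copies to prove entropy inequalities goes back to Zhang and Yeung~\cite{ZY}.

\begin{proof}[Proof of Theorem~\ref{t:concave}]
Fix $n\ge3$, and put $\Delta:=\EE_n-\EE_{n-1}$ and $\Delta':=\EE_{n-1}-\EE_{n-2}$. For $G=G(n,W)$ and distinct vertices $v,k$ we have
$$\Ent(G\mid G-v)=\Delta,\qquad\Ent(G-v\mid G-v-k)=\Delta'.$$
We will prove that
\begin{equation}\label{eq:goal}
\EE_n\le n\Delta-\binom n2(\Delta-\Delta').
\end{equation}
This rearranges to $\binom{n-1}2\EE_n-n(n-2)\EE_{n-1}+\binom n2\EE_{n-2}\le0$, and division by $n(n-1)(n-2)/2$ gives the theorem.

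Let $G_0=G(n,W)$. For $k=1,\dots,n$, given $G_0,\dots,G_{k-1}$, sample $G_k$ from the distribution of $G=G(n,W)$ conditioned on $G-k=G_{k-1}-k$. Every $G_k$ is distributed as $G(n,W)$. Moreover $G_k-k=G_{k-1}-k$, and given this graph, $G_k$ is independent of $G_0$.

Write $\Ent_0$ for entropy with additional conditioning on $G_0$, and define
$$a_k(v):=\Ent_0(G_k\mid G_k-v).$$
The conditional independence gives $a_k(k)=\Delta$. Since $G_k-k=G_{k-1}-k$, the chain rule gives $\Ent_0(G_k)-\Ent_0(G_{k-1})=\Delta-a_{k-1}(k)$. As $\Ent_0(G_0)=0$, it follows that
\begin{equation}\label{eq:total}
\Ent_0(G_n)=n\Delta-\sum_{k=1}^na_{k-1}(k).
\end{equation}

For $v<k$, let $e_{vk}$ be the indicator that $vk$ is an edge of $G_{k-1}$, and set
$$w_k(v):=\Ent_0(e_{vk}\mid G_{k-1}-v,\;G_{k-1}-k).$$
The conditioning here is on all pairs of $G_{k-1}$ other than $vk$. Expanding $a_{k-1}(k)$ by the chain rule over the pairs containing $k$, and using that conditioning does not increase entropy, we get
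\begin{equation}\label{eq:private}
\sum_{v<k}w_k(v)\le a_{k-1}(k).
\end{equation}

Next we bound the change in $a_k(v)$ at step $k>v$. Let
$$c:=\Ent_0(G_k-k\mid G_k-k-v)=\Ent_0(G_{k-1}-k\mid G_{k-1}-k-v).$$
There are two ways to expand $\Ent_0(G_k\mid G_k-k-v)$, according to whether we first reveal $G_k-k$ or $G_k-v$. They give
$$c+\Delta=\Ent_0(G_k-v\mid G_k-k-v)+a_k(v)\le\Delta'+a_k(v).$$
On the other hand, $G_{k-1}$ is determined by $G_{k-1}-v$, $G_{k-1}-k$ and $e_{vk}$, so
$$a_{k-1}(v)=\Ent_0(G_{k-1}-k\mid G_{k-1}-v)+w_k(v)\le c+w_k(v).$$
Eliminating $c$ yields
\begin{equation}\label{eq:step}
a_k(v)-a_{k-1}(v)\ge\Delta-\Delta'-w_k(v).
\end{equation}
Sum~\eqref{eq:step} over all $1\le v<k\le n$. Using $a_v(v)=\Delta$, then~\eqref{eq:private}, and then~\eqref{eq:total}, we obtain
\begin{equation}\label{eq:sum}
\sum_{v=1}^na_n(v)\ge n\Delta+\binom n2(\Delta-\Delta')-\sum_{k=1}^na_{k-1}(k)=\Ent_0(G_n)+\binom n2(\Delta-\Delta').
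\end{equation}

Finally, apply Lemma~\ref{l:Han} with $G=G_n$ and $Y=G_0$. We have $I(G_0;G_n)=\EE_n-\Ent_0(G_n)$ and $I(G_0;G_n\mid G_n-v)=\Delta-a_n(v)$. Hence
$$\EE_n-\Ent_0(G_n)\le n\Delta-\sum_{v=1}^na_n(v).$$
Adding~\eqref{eq:sum} gives~\eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem~\ref{t:rates}}

As in~\cite{HN}, the construction uses a sequence of smaller and smaller parts. Here the $j$th part will contribute about $\frac12\min(\rho_jn,\ell_j)$ bits per vertex, so we first approximate concave functions by sums of such terms.

\begin{lemma}\label{l:decompose}
Let $\psi:\NN\to[0,\infty)$ be concave and unbounded, with $\psi(n)=o(n)$, and let $\ell_j:=2j+1$. There are $j_0\ge1$ and positive reals $(\rho_j)_{j\ge j_0}$ such that $\sum_j\rho_j\le1/2$, the ratio $\rho_j/\ell_j$ is nonincreasing, and
$$\Psi(n):=\sum_{j\ge j_0}\min(\rho_jn,\ell_j)\sim\psi(n).$$
\end{lemma}

\begin{proof}
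For $a\ge0$ let $s(a):=\sup_n(\psi(n)-a)/n$. This function is finite, convex and nonincreasing. It is positive because $\psi$ is unbounded, and it tends to $0$ because $\psi(n)=o(n)$. In particular it is strictly decreasing. Choose $j_0$ with $s(j_0^2)\le1/2$, and put $\rho_j:=s(j^2)-s((j+1)^2)$. Then $\sum_{j\ge J}\rho_j=s(J^2)$, and $\rho_j/\ell_j$ is nonincreasing by convexity. Consequently
$$\Psi(n)=\min_{J\ge j_0}\Big(\sum_{j_0\le j<J}\ell_j+n\sum_{j\ge J}\rho_j\Big)=\min_{J\ge j_0}\big(J^2+ns(J^2)\big)-j_0^2.$$
By the definition of $s$, this is at least $\psi(n)-j_0^2$.

For the upper bound let $\sigma_n:=\psi(n+1)-\psi(n)\ge0$ and $a_n:=\psi(n)-n\sigma_n$. By concavity, $a_1\le a_n\le\psi(n)$, and $\psi(m)\le a_n+\sigma_nm$ for all $m$. Let $J$ be the least integer with $J\ge j_0$ and $J^2\ge a_n$. Then $s(J^2)\le\sigma_n$ and $J^2\le a_n+O(1+\sqrt{\psi(n)})$. Thus $\Psi(n)\le\psi(n)+O(1+\sqrt{\psi(n)})$.
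\end{proof}

\begin{lemma}\label{l:rank}
Let $M$ be a binomial random variable with mean $\mu$, and let $R$ be the rank of $M$ independent uniform vectors in $\FF_2^\ell$. Then $\Ex R\ge(1-3\ell^{-1/2})\min(\mu,\ell)$.
\end{lemma}

\begin{proof}
The $(i+1)$st vector lies in the span of the earlier ones with probability at most $2^{i-\ell}$. With $m:=\min(M,\ell)$, this and the convexity of $2^m$ give
$$\Ex[R\mid M]\ge m-\frac{2^m-1}{2^\ell}\ge\Big(1-\frac1\ell\Big)m.$$
Put $t:=\max(\mu,\ell)+\sqrt\ell$. We have $\max(M-t,0)\le(M-\mu)^2/(4\sqrt\ell)$, and $M$ has variance at most $\mu$. So $\Ex\min(M,t)\ge\mu(1-1/(4\sqrt\ell))$. Since $m\ge(\ell/t)\min(M,t)$ and $\ell\mu/t\ge\min(\mu,\ell)/(1+\ell^{-1/2})$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rates}]
That (i) implies (ii) follows from Theorem~\ref{t:concave} and~\eqref{eq:AJ}. For the converse, let $\varphi$ be as in (ii).

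Suppose first that $\varphi$ is bounded, so that it tends to some $c>0$. Partition $[0,1]$ into $k$ intervals whose lengths form a distribution of entropy $c$, and let $W(x,y)=1$ exactly when $x$ and $y$ lie in the same interval. The list of the intervals containing $x_1,\dots,x_n$ has entropy $cn$ and determines $G(n,W)$. Conversely, the graph leaves at most $k!$ possibilities for this list. Hence $cn-\log k!\le\EE_n\le cn$.

Now suppose that $\varphi$ is unbounded, and apply Lemma~\ref{l:decompose} to $\psi=2\varphi$. Partition $[0,1]$ into a set $A$ of measure $1/2$, sets $B_j$ of measure $\rho_j$ for $j\ge j_0$, and a remainder. Choose measurable maps $u_j:A\to\FF_2^{\ell_j}$ that are independent and uniform under the normalized measure on $A$, and measurable maps $v_j:B_j\to\FF_2^{\ell_j}$ that are uniform under the normalized measure on $B_j$. Define
$$W(x,y)=W(y,x):=\langle u_j(x),v_j(y)\rangle\in\{0,1\}\qquad(x\in A,\ y\in B_j),$$
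where the inner product is taken modulo $2$, and let $W=0$ elsewhere. We show that $\EE_n\sim n\Psi(n)/2$.

For the upper bound, let $J\ge j_0$ be the least index with $\rho_Jn<\ell_J$. Then
$$\Psi(n)=\sum_{j<J}\ell_j+n\sum_{j\ge J}\rho_j\qquad\text{and}\qquad J^2\le\Psi(n)+j_0^2.$$
The graph $G(n,W)$ is determined by the following data.
\begin{itemize}
\item For each $i$, which of $A,B_{j_0},\dots,B_{J-1},\bigcup_{j\ge J}B_j$ and the remainder contains $x_i$, together with $v_j(x_i)$ if $x_i\in B_j$ for some $j<J$. This takes $O(Jn)$ bits.
\item The vectors $u_j(x_i)$ with $x_i\in A$ and $j<J$. On average this takes $\frac n2\sum_{j<J}\ell_j$ bits.
\item The adjacencies between points of $A$ and points of $\bigcup_{j\ge J}B_j$. On average this takes $\frac{n(n-1)}2\sum_{j\ge J}\rho_j$ bits.
\end{itemize}
The first item determines the lengths of the other two. Therefore $\EE_n\le n\Psi(n)/2+O(n\sqrt{\Psi(n)})$.

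For the lower bound, condition on the set of indices $i$ with $x_i\in A$, and on the values of all the other points. Let $R_j$ be the rank of the vectors $v_j(x_i)$ with $x_i\in B_j$. Under this conditioning the neighborhoods of the vertices in $A$ are independent, and each is uniform on a linear space of dimension $\sum_jR_j$. By symmetry among the vertices,
$$\EE_n\ge\Ex\Big[|\{i:x_i\in A\}|\sum_jR_j\Big]=\frac n2\sum_j\Ex[R_j\mid x_n\in A].$$
Given $x_n\in A$, the number of points in $B_j$ is binomial with mean $(n-1)\rho_j$. By Lemma~\ref{l:rank},
$$\EE_n\ge\frac n2\sum_j\big(1-3\ell_j^{-1/2}\big)\min\big(\rho_j(n-1),\ell_j\big).$$
Any fixed number of terms contributes $O(1)$ to the sum, while $\ell_j\to\infty$ and $\Psi(n)\to\infty$. The sum is therefore $(1-o(1))\Psi(n-1)$. Since $\Psi(n-1)\ge(1-1/n)\Psi(n)$, the proof is complete.
\end{proof}

\section{Proof of Theorem~\ref{t:property}}

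A \emph{bigraph} is a triple $F=(U_1,U_2,E)$ with $U_1,U_2$ finite and $E\subseteq U_1\times U_2$. A graphon $W$ \emph{avoids} $F$ if the following event has probability zero: in the $W$-random graph on the disjoint union of $U_1$ and $U_2$, the edges between $U_1$ and $U_2$ are exactly those of $E$. We need two results of Lov\'asz and Szegedy. The second, which is the finiteness of the packing dimension, is used only in the next section.

\begin{theorem}[\cite{LS10}]\label{t:LS}
\leavevmode
\begin{itemize}
\item[(a)] A hereditary property $\QQ$ is random-free if and only if some bigraph is avoided by all $W\in\overline\QQ$.
\item[(b)] If $W$ avoids a bigraph, then there is $K>0$ such that for all small $\epsilon>0$, the interval $[0,1]$ can be partitioned, up to a null set, into at most $\epsilon^{-K}$ measurable sets of $r$-diameter at most $\epsilon$.
\end{itemize}
\end{theorem}

We also use two facts about a family $\mathcal F$ of subsets of an $m$-element set. Write $\mathcal F|_R:=\{X\cap R:X\in\mathcal F\}$. The Sauer--Shelah lemma~\cite{Sauer,Shelah} says that if $|\mathcal F|_R|<2^{d+1}$ for all $R$ of size $d+1$, then $|\mathcal F|\le\sum_{i\le d}\binom mi\le(m+1)^d$. The compression lemma of Alon~\cite{Alon} and Frankl~\cite{Frankl} says that there is a family $\mathcal D$ on the same set, closed under taking subsets, with $|\mathcal D|=|\mathcal F|$ and $|\mathcal D|_R|\le|\mathcal F|_R|$ for all $R$.

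The next lemma, a standard supersaturation argument, relates the core to the limits.

\begin{lemma}\label{l:core}
Let $\QQ$ be a random-free hereditary property.
\begin{itemize}
\item[(a)] Let $H\in\QQ^*$, and partition $[0,1]$ into intervals $(I_v)_{v\in V(H)}$, possibly empty. There is $W\in\overline\QQ$ whose value on $I_u\times I_v$, for all $u\ne v$, is $1$ if $uv\in E(H)$ and $0$ otherwise.
\item[(b)] If $W\in\overline\QQ$, then $G(n,W)\in\QQ^*$ almost surely.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), take a limit of blow-ups of $H$ whose parts have sizes asymptotically proportional to the lengths of the intervals.

For (b), let $H$ be a graph on $[k]$ with $p(H;W)>0$, and let $X\subseteq[0,1]^k$ be the set of tuples that span $H$. Choose independent uniform points $x_{i,a}$ for $i\in[k]$ and $a\in[t]$. Jensen's inequality, applied in one coordinate at a time, shows that with probability at least $p(H;W)^{t^k}>0$ all the tuples $(x_{1,a_1},\dots,x_{k,a_k})$ lie in $X$. So $\QQ$ contains a graph with $k$ parts of size $t$, joined to each other as $H$ prescribes. By Ramsey's theorem each part contains a clique or an independent set whose size tends to infinity with $t$. One of the $2^k$ resulting markings of $H$ occurs for infinitely many $t$, and since $\QQ$ is hereditary, it contains all blow-ups with this marking.
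\end{proof}

We now compare $\EE_n$ with the entropy of a single row of the adjacency matrix. Let $W$ be random-free, and let $x,y_1,y_2,\dots$ be independent uniform points. The points $y_1,\dots,y_m$ divide $[0,1]$ into \emph{cells}, the cell of $x$ being
$$C_m(x):=\{z:W(z,y_i)=W(x,y_i)\text{ for all }i\le m\}.$$
Define
$$\eta_m:=\Ent\big(W(x,y_1),\dots,W(x,y_m)\mid y_1,\dots,y_m\big)=-\Ex\log\lambda(C_m(x)).$$
This is nondecreasing in $m$. For fixed $x$ and $z$, the probability that $z\in C_m(x)$ is $(1-r(x,z))^m$. Thus Jensen's inequality gives
\begin{equation}\label{eq:Jensen}
\eta_m\ge-\int_0^1\log\Big(\int_0^1(1-r(x,z))^m\,dz\Big)dx.
\end{equation}
Estimates like~\eqref{eq:Jensen} and the lower bound in the next lemma are used for geometric graphs in~\cite{VCB}.

\begin{lemma}\label{l:row}
For every random-free graphon, $\sum_{m=0}^{n-1}\eta_m\le\EE_n\le n\eta_{n-1}$.
\end{lemma}

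\begin{proof}
Reveal the vertices of $G=G(n,W)$ one at a time. The graph on $[m]$ is a function of $x_1,\dots,x_m$, so the edges from $m+1$ to $[m]$ have conditional entropy at least $\eta_m$ given this graph. This proves the lower bound. For the upper bound, apply~\eqref{eq:Han} with $Y=G$ and $Z_v=x_v$. As $G$ is a function of $Z$, the left side is $\EE_n$, and each term on the right is $\Ent(G\mid Z_{-v})=\eta_{n-1}$.
\end{proof}

In particular, for large $n$ and $N:=\lfloor n/\log n\rfloor$,
\begin{equation}\label{eq:sandwich}
\Big(1-\frac1{\log n}\Big)\eta_N\le\frac{\EE_n}n\le\eta_n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:property}]
By Theorem~\ref{t:LS}(a), all graphons in $\overline\QQ$ avoid some bigraph $F=(U_1,U_2,E)$. Suppose that $\tau(m)=2^m$ for some $m\ge|U_1|$. Applying Lemma~\ref{l:core}(a) to a graph witnessing this, with intervals of equal length, gives a graphon in $\overline\QQ$ that does not avoid $F$. Hence $d<|U_1|$, and the Sauer--Shelah lemma gives $\tau(m)\le(m+1)^d$.

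\medskip\noindent\emph{The upper bound.}
Let $W\in\overline\QQ$. Add to $y_1,\dots,y_m$ an infinite sequence of further independent points. Almost surely they meet every cell of positive measure, and by Lemma~\ref{l:core}(b) every finite set of the sampled points spans a graph in $\QQ^*$. It follows that
\begin{equation}\label{eq:cells}
\text{almost surely, at most $\tau(m)$ cells have positive measure.}
\end{equation}
Thus $\eta_m\le\log\tau(m)$, and Lemma~\ref{l:row} gives $\EE_n\le n\log\tau(n-1)\le dn\log n$.

\medskip\noindent\emph{The lower bound.}
Let $n$ be large, and set $m:=\lfloor n/(\log n)^4\rfloor$ and $\alpha:=1/\log n$. We first claim that
\begin{equation}\label{eq:doubling}
\tau(m)\ge\tau(n)\binom md\Big/\binom nd.
\end{equation}
Take a family of traces $N_H(v)\cap S$ that attains $\tau(n)$, and regard it as a family on an $n$-element set. The compression lemma gives a family $\mathcal D$ of $\tau(n)$ sets, closed under subsets, with at most $\tau(|R|)$ traces on every set $R$. In particular the members of $\mathcal D$ have size at most $d$. A random $m$-element set contains each of them with probability at least $\binom md/\binom nd$, which proves~\eqref{eq:doubling}. Hence $\log\tau(m)\ge\log\tau(n)-O(\log\log n)$, and it suffices to find $W\in\overline\QQ$ with $\EE_n\ge n\log\tau(m)-O(n)$. We may assume $\tau(m)>1$.

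Choose $H\in\QQ^*$ and disjoint sets $S,T\subseteq V(H)$ such that $|S|\le m$, $|T|=\tau(m)$, and the vertices of $T$ have distinct neighborhoods in $S$. Let $W$ be given by Lemma~\ref{l:core}(a), with intervals of length $\alpha/|S|$ for the vertices of $S$ and of length $(1-\alpha)/|T|$ for the vertices of $T$. With probability at least $1-me^{-\alpha N/m}\ge1-1/n$, the points $y_1,\dots,y_N$ meet all the intervals indexed by $S$. In that case the intervals indexed by $T$ lie in different cells. Conditioning on whether $x$ lies in one of the latter intervals, we get
$$\eta_N\ge(1-1/n)(1-\alpha)\log\tau(m).$$
As $\log\tau(m)=O(\log n)$, inequality~\eqref{eq:sandwich} gives $\EE_n\ge n\log\tau(m)-O(n)$.

\medskip\noindent\emph{Sharpness.}
We use half of the spherical graphon considered in~\cite{LS10}. Let $\Omega:=\{x\in\mathbb R^{d+1}:|x|=1,\ x_{d+1}>0\}$ carry the uniform probability measure, and let $W(x,y)=1$ exactly when $\langle x,y\rangle>0$. Let $\QQ$ be the hereditary property of all graphs spanned, under this rule, by finite sequences of points of $\Omega$. Then $W\in\overline\QQ$.

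Given $y_1,\dots,y_{d+1}\in\Omega$, we can choose reals $c_i$ so that one of two things happens: either $\sum_ic_iy_i=0$ and some $c_i$ is negative, or $\sum_ic_iy_i$ is the last standard basis vector. In both cases no $x\in\Omega$ is adjacent to exactly those $y_i$ with $c_i<0$. Indeed, for such an $x$ the sum $\sum_ic_i\langle x,y_i\rangle$ would be negative in the first case and nonpositive in the second, whereas it equals $0$ and $x_{d+1}$, respectively. So the core of $\QQ$ has VC-dimension at most $d$. Furthermore, every graphon in $\overline\QQ$ avoids the incidence bigraph of $[d+1]$ and its subsets, so $\QQ$ is random-free.

Let $\theta(x,z)$ be the angle between $x$ and $z$. For a uniform point $y$ of the whole sphere, $\langle x,y\rangle$ and $\langle z,y\rangle$ have opposite signs with probability $\theta(x,z)/\pi$. This event is invariant under $y\mapsto-y$, so $r(x,z)=\theta(x,z)/\pi$. A ball of radius $t$ thus has measure $O(t^d)$, and $\int_\Omega(1-r(x,z))^m\,dz=O(m^{-d})$ uniformly in $x$. By~\eqref{eq:Jensen}, $\eta_m\ge d\log m-O(1)$, and Lemma~\ref{l:row} gives $\EE_n\ge dn\log n-O(n)$. Comparison with~\eqref{eq:property} shows that the core has VC-dimension exactly $d$, and that $\EE_n=dn\log n-O(n)$.
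\end{proof}

\section{Proof of Theorem~\ref{t:dimension}}

We show that for large $m$,
\begin{equation}\label{eq:beta}
\beta\Big(\frac{(\log m)^2}m\Big)-1\le\eta_m\le\beta\Big(\frac1{m\log m}\Big)+O(1).
\end{equation}
Let $K$ be as in Theorem~\ref{t:LS}(b). Each part of the partition given there is contained in the $\epsilon$-ball around any of its points. Hence, for small $\epsilon$,
\begin{equation}\label{eq:balls}
\int_0^1\frac{dx}{\lambda(B(x,\epsilon))}\le\epsilon^{-K}.
\end{equation}

For the first inequality in~\eqref{eq:beta}, let $\epsilon:=(\log m)^2/m$. If $m$ is large, then
$$\int_0^1(1-r(x,z))^m\,dz\le\lambda(B(x,\epsilon))+e^{-\epsilon m}\le\lambda(B(x,\epsilon))+\epsilon^K.$$
By~\eqref{eq:Jensen}, Jensen's inequality and~\eqref{eq:balls},
$$\eta_m\ge\beta(\epsilon)-\int_0^1\log\Big(1+\frac{\epsilon^K}{\lambda(B(x,\epsilon))}\Big)dx\ge\beta(\epsilon)-1.$$

For the second inequality, let $\epsilon:=1/(m\log m)$ and $V:=\lambda(C_m(x))$. Given $x$, each point of $B(x,\epsilon)$ lies outside $C_m(x)$ with probability at most $m\epsilon$. By Markov's inequality, $V\ge\lambda(B(x,\epsilon))/2$ except on an event of probability at most $2/\log m$. On the exceptional event we use
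$$-\log V\le\log\tau(m)+\log\Big(1+\frac1{\tau(m)V}\Big).$$
The last term is nonnegative, and its expectation is at most $1$ because $\Ex[1/V]\le\tau(m)$ by~\eqref{eq:cells}. Therefore
$$\eta_m\le\beta(\epsilon)+1+\frac{2\log\tau(m)}{\log m}+1=\beta(\epsilon)+O(1).$$

Both radii in~\eqref{eq:beta} are $m^{-1+o(1)}$, and $\beta$ is monotone. So $\eta_m/\log m$ has the same upper and lower limits as $\beta(\epsilon)/\log(1/\epsilon)$. In~\eqref{eq:sandwich}, $N$ takes all large integer values and $\log N\sim\log n$. Hence these are also the upper and lower limits of $\EE_n/(n\log n)$.\qed

\section{Concluding remarks}

\noindent{\bf 1.} Janson conjectured that $\EE_n=O(n)$ only for random-free stepfunctions, and Hatami and Norine~\cite{HN} disproved this with a graphon that has infinitely many steps. All counterexamples are of this kind:

\smallskip
\emph{A graphon satisfies $\EE_n=O(n)$ if and only if it agrees almost everywhere with a $\{0,1\}$-valued stepfunction with countably many steps, whose measures $p_i$ satisfy $\sum_ip_i\log(1/p_i)<\infty$.}
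\smallskip

The condition is sufficient, since $G(n,W)$ is determined by the steps containing $x_1,\dots,x_n$. Conversely, if $\EE_n=O(n)$, then $W$ is random-free by~\eqref{eq:AJ}. By Fubini's theorem, the cells $C_m(x)$ almost surely decrease to a set that differs from $B(x,0)$ by a null set. Lemma~\ref{l:row} and monotone convergence now give
$$\lim_{n\to\infty}\frac{\EE_n}n=\lim_{m\to\infty}\eta_m=-\int_0^1\log\lambda(B(x,0))\,dx.$$
As this is finite, the classes $B(x,0)$ of positive measure cover almost all of $[0,1]$ and form a partition of finite entropy. By the definition of $r$ and the symmetry of $W$, the graphon is almost everywhere constant on the product of any two classes.

\vskip10pt
\noindent{\bf 2.} Han's inequalities show that $\EE_n/n$ is nondecreasing and that $\EE_n/\binom n2$ is nonincreasing. Concavity is a stronger restriction, even asymptotically. Let $\varphi(n)=2^k$ for $4^k\le n\le2\cdot4^k$, and $\varphi(n)=n/2^{k+1}$ for $2\cdot4^k\le n\le4^{k+1}$. Then $f(n)=n\varphi(n)$ has order $n^{3/2}$ and has both monotonicity properties. However,
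$$\varphi(2\cdot4^k)=\tfrac34\Big(\tfrac23\varphi(4^k)+\tfrac13\varphi(4^{k+1})\Big),$$
so by Theorem~\ref{t:concave} no graphon has $\EE_n\sim f(n)$.

\vskip10pt
\noindent{\bf 3.} The question in~\cite{AFP} asks for the exact entropy functions, and it also covers mixtures of graphons and relations of higher arity. We have not answered it in that generality. The proof of~\eqref{eq:private} uses that two vertices determine a single potential edge, and this fails for hypergraphs. Is it true that for a random $k$-uniform hypergraph sampled from a hypergraphon, $\EE_n/n$ is a concave function of $\binom{n-1}{k-1}$ for $n\ge k-1$? Theorem~\ref{t:concave} is the case $k=2$.

\end{document}
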